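\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cre}{\operatorname{cr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\ua}{{\underline{a}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
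\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\begin{document}

\title{Integral divided powers on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the étale Chow ring of an abelian variety over an algebraically closed field has divided powers. The characteristic is not inverted and no torsion is discarded. These divided powers are canonical and functorial in codimension $\ge 2$; on divisors they are canonical up to $2$-torsion, and this ambiguity cannot be removed. The method is to read off torsion classes from the cross-effects of the group law.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a field $k$ of exponential characteristic $p$. The even cohomology of $A$ has divided powers, because it is the even part of an exterior algebra. Chow groups do not share this property. Esnault found a theta divisor on an abelian surface over a non-closed field whose square is not divisible by $2$ \cite[Rem. 4.1]{esnault}, and Engel, de Gaay Fortman and Schreieder gave counterexamples over $\C$ in all dimensions $\ge 4$ \cite[Th. 1.1]{EGS}.

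Kahn discovered in \cite{kahn} that the situation is much better for the étale Chow groups
\[CH^i_\et(A)=H^{2i}_\et(A,\Z(i)).\]
Recall that a \emph{divided power structure} on an ideal $I$ of a commutative ring $R$ consists of maps $\gamma_n:I\to R$, with values in $I$ for $n>0$, such that for $x,y\in I$ and $\lambda\in R$:
\begin{enumerate}
\item $\gamma_0(x)=1$ and $\gamma_1(x)=x$;
\item $\gamma_n(\lambda x)=\lambda^n\gamma_n(x)$;
\item $\gamma_n(x+y)=\sum_{r+s=n}\gamma_r(x)\gamma_s(y)$;
\item $\gamma_r(x)\gamma_s(x)=\binom{r+s}{r}\gamma_{r+s}(x)$;
\item $\gamma_r(\gamma_s(x))=\frac{(rs)!}{r!(s!)^r}\gamma_{rs}(x)$ for $s>0$.
\end{enumerate}
In a graded ring we always require $\gamma_n$ to multiply degrees by $n$. Kahn's theorem \cite[Th. 1.2]{kahn} provides such a structure when $k$ is separably closed, after two modifications of the ring $CH^*_\et(A)$: one inverts $p$, and then one divides by the ideal of elements killed by $2$. We prove that neither is needed.

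\emph{Unless otherwise stated, $k$ is algebraically closed, of any characteristic.}

\begin{thm}\label{t1} For every abelian variety $A$ over $k$, the ideal $CH^{>0}_\et(A)$ of $CH^*_\et(A)$ has a divided power structure.
\end{thm}

The next two theorems say how canonical this structure is. Consider the ideal
\[J(A)=2\Pic(A)\oplus\bigoplus_{i\ge 2}CH^i_\et(A).\]
It contains $\Pic^0(A)$, and $CH^{>0}_\et(A)/J(A)=\NS(A)/2$ is finite.

\begin{thm}\label{t2} a) There is a unique family of divided power structures on the ideals $J(A)$ which commutes with pull-back by homomorphisms of abelian varieties. We call them \emph{canonical}.\\
b) The canonical divided powers commute with pull-back by all $k$-morphisms between abelian varieties, in particular by translations.
\end{thm}

We write ${}_2G$ for the kernel of multiplication by $2$ on an abelian group $G$.

\begin{thm}\label{t3} a) The extensions of the canonical divided powers to $CH^{>0}_\et(A)$ form a nonempty torsor under $\Hom(\NS(A),{}_2CH^2_\et(A))$.\\
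b) They all induce the same divided powers on $CH^*_\et(A)/{}_2CH^*_\et(A)$, and the latter commute with pull-back by all $k$-morphisms between abelian varieties.\\
c) No family of divided power structures on the ideals $CH^{>0}_\et(A)$ commutes with pull-back by homomorphisms. This already fails for the homomorphisms $E^2\to E$, for a suitable elliptic curve $E$.
\end{thm}

\begin{rk} The introduction of \cite{kahn} presents the passage to the quotient by $2$-torsion as unavoidable, on the basis of a theorem of Moonen and Polishchuk on the Fourier transform of elliptic curves \cite[Th. 3.11]{MP}. Theorem \ref{t3} locates the obstruction: it affects the functoriality of divided powers of divisors, and not their existence.
\end{rk}

Here are some immediate consequences of Theorems \ref{t1} and \ref{t3}.

\begin{cor}\label{c1} a) If $x\in CH^{>0}_\et(A)$, then $x^n$ is divisible by $n!$.\\
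b) If $p=2$ and $x\in H^1(A,\Omega^1_{\log})$ is the class of a divisor, then $x^2=0$ in $H^2(A,\Omega^2_{\log})$.\\
c) The Chern character lifts to a homomorphism $x\mapsto\sum_n\gamma_n(x)$ from $\Pic(A)$ to the units of $CH^*_\et(A)$, which is canonical up to $2$-torsion. In particular, the kernel of the Fourier transform lifts to $CH^*_\et(A\times\hat A)$.\qed
\end{cor}

Part a) was known for the prime-to-$p$ part of $n!$ \cite[Prop. 1.1]{kahn}. Part b) answers \cite[Question B.1]{kahn} in the negative.

\subsection*{Other base fields} We deduce the following in \S\ref{s7}.

\begin{cor}\label{c2} a) If $k$ is separably closed, then $CH^{>0}_\et(A)[1/p]$ has divided powers which induce those of \cite[Th. 1.2]{kahn} modulo $2$-torsion.\\
b) If $k$ is finite, then $J(A)$ has a unique divided power structure compatible with the canonical one over $\bar k$.
\end{cor}

In a), one cannot avoid inverting $p$ when $k$ is imperfect of characteristic $2$: see Remark \ref{r2}.

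\subsection*{The method} Two ingredients are taken from \cite[\S2]{kahn}: the cohomological description of the torsion of $CH^*_\et(A)$, which we extend to the prime $p$, and the integrality criterion for rational classes. From there on the proofs differ. Kahn uses integral Chow-Künneth projectors and the divisibility of torsion, which fails at $p$. We use neither, and need no push-forward maps in étale motivic cohomology. For the same reason, we make no claim at $p$ about projectors, or about the Fourier transform as an operator.

Instead, we pull classes back by the addition maps $A^m\to A$ and take their cross-effects in the sense of Eilenberg and Mac Lane \cite{EM}. A torsion class of codimension $j$ is determined by its cross-effect of order $2j-1$. On the other hand, this cross-effect of $\gamma_n(x)$ is forced to be an explicit elementary symmetric function of the cross-effects of $x$. The problem is to show that this function is the cross-effect of some class. In codimension $\ge 2$ this follows from a count of variables. For divisors it holds up to $2$-torsion, which is enough; in characteristic $2$ the proof uses Kraft's classification of the group schemes $A[p]$.

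Defining divided powers by elementary symmetric functions is classical for exterior algebras and for Milnor $K$-theory; see Vial \cite{vial}, where there is an analogous obstruction at the prime $2$. The example proving Theorem \ref{t3} c) is a variant, valid in every characteristic, of \cite[Rem. 2.6]{MP}.

\section{Étale motivic cohomology at all primes}\label{s2}

We abbreviate $CH^j_\et(A)$ to $R^j(A)$, and write $T^j(A)$ for its torsion subgroup. The sum $R(A)=\bigoplus_jR^j(A)$ is a commutative graded ring, contravariant in $A$. We have $R^0(A)=\Z$, $R^1(A)=\Pic(A)$ and $R^j(A)\otimes\Q=CH^j(A)\otimes\Q$ \cite[\S2]{cycle}. We write $x_\Q$ for the image of $x$ in the last group.

For a smooth projective $k$-variety $X$, one has $H^d_\et(X,\Z(j))\otimes\Q/\Z=0$ if $d\ne 2j$, including the $p$-part (\cite[Prop. 1]{indec}, recalled in \cite[Prop. 2.1 b)]{kahn}). This gives an exact sequence
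\begin{multline}\label{eq1}
0\to H^{2j-1}_\et(A,\Q/\Z(j))\to R^j(A)\\ \to CH^j(A)\otimes\Q\to H^{2j}_\et(A,\Q/\Z(j)).
\end{multline}

For a prime $l\ne p$, let $H^*_l(A)=H^*_\et(A,\Z_l)$; we fix a trivialisation of the Tate twist. For $l=p$, let $H^*_l(A)$ be crystalline cohomology over $W=W(k)$, with its Frobenius $\phi$. In both cases $H^*_l(A)$ is the exterior algebra on the free module $H^1_l(A)$. At $p$, the Hodge and conjugate spectral sequences of $A$ degenerate, and $H^1_p(A)$ is the Dieudonné module of $A$ \cite[\S2.5]{BBM}.

\begin{defn} Let $j\ge 0$. If $l\ne p$ and $L$ is a free $\Z_l$-module of finite rank, we put $N^jL=L$ and $\tau_j(L)=L[1/l]/L$. If $l=p$ and $L$ is a torsion-free $F$-crystal over $k$, we put $N^jL=\{v\in L\mid\phi v\in p^jL\}$ and
\[\tau_j(L)=\Ker\big(\psi=p^{-j}\phi-1:L[1/p]/N^jL\to L[1/p]/L\big).\]
\end{defn}

In both cases $\tau_j$ is an additive functor, and $\tau_j(L)\subseteq L[1/l]/N^jL$.

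\begin{prop}\label{p1} For all $l,d,j$ there is an isomorphism, natural in $A$,
\[H^d_\et(A,\Q_l/\Z_l(j))\simeq\tau_j(H^d_l(A)).\]
\end{prop}

\begin{proof} For $l\ne p$, this is because $H^*_l(A)$ is torsion-free. Let $l=p$ and write $H^d=H^d_p(A)$. Geisser and Levine identify $\Z/p^r(j)$ with $W_r\Omega^j_{\log}[-j]$ by means of $d\log$, hence compatibly with products \cite[\S8]{GL}. By \cite[Prop. 8.4]{BMS}, the $p$-completion of $R\Gamma_\et(A,\Z(j))$ is therefore the fibre of
\begin{equation}\label{eq2}
p^{-j}\phi-1:R\Gamma(A,\sN^j)\to R\Gamma(A,W\Omega^\bullet),
\end{equation}
where $\sN^j\subseteq W\Omega^\bullet$ is the Nygaard filtration.

We claim that $H^d(A,\sN^j)$ maps isomorphically onto $N^jH^d$ for all $d$. This is clear for $j=0$; assume it for $j$. The map $p^{-j}\phi$ identifies $\sN^j/\sN^{j+1}$ with the truncation $\tau_{\le j}\Omega^\bullet$ \cite[Lemma 8.2]{BMS}. The $d$-th cohomology group of this complex injects into $H^d/p$, as the $j$-th step of the conjugate filtration. By Mazur's theorem \cite[Th. 8.26]{BO}, this step is the image of $p^{-j}\phi:N^jH^d\to H^d/p$. So the long exact sequence of $\sN^{j+1}\subset\sN^j$ breaks into short ones, and $H^d(A,\sN^{j+1})$ is the kernel of the last map, namely $N^{j+1}H^d$.

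Now tensor \eqref{eq2} with $\Q_p/\Z_p$. All its cohomology groups being torsion-free, the induced maps on cohomology are the maps $\psi$. They are surjective, since $p^{-j}\phi-1$ is surjective on any $F$-isocrystal over an algebraically closed field, by the Dieudonné-Manin classification. The proposition follows.
\end{proof}

Let $\cl_l:CH^*(A)\otimes\Q\to H^{2*}_l(A)[1/l]$ be the cycle class map, a ring homomorphism.

\begin{cor}\label{c3} a) We have $T^j(A)\simeq\bigoplus_l\tau_j(H^{2j-1}_l(A))$. In particular, $n_A^*$ acts on $T^j(A)$ by $n^{2j-1}$, and $R^j(A)=0$ for $j>\dim A$.\\
b) A class $\xi\in CH^j(A)\otimes\Q$ comes from $R^j(A)$ if and only if $\cl_l(\xi)\in H^{2j}_l(A)$ for all $l$.\\
c) If $x\in R^i(A)$ with $i>0$, then $x_\Q^n/n!$ comes from $R^{ni}(A)$.
\end{cor}

\begin{proof} a) follows from \eqref{eq1} and Proposition \ref{p1}. Up to sign, the $l$-part of the last map of \eqref{eq1} is $\cl_l$ modulo $N^jH^{2j}_l(A)$. For $l=p$ we have $\phi\cl_p(\xi)=p^j\cl_p(\xi)$, so $\cl_p(\xi)$ lies in $N^jH^{2j}_p(A)$ as soon as it lies in $H^{2j}_p(A)$. This gives b). In c), write $\cl_l(x_\Q)$ as a sum of decomposable elements of the exterior algebra. They commute and have square zero, so $\cl_l(x_\Q)^n/n!$ is their $n$-th elementary symmetric function. It is thus integral, and b) applies.
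\end{proof}

\begin{lemma}\label{l1} Suppose $p>1$. The $W$-module $M=H^1_p(A)$ has a basis $(b_a)$, with a permutation $\pi$ of the indices and integers $w(a)\in\{0,1\}$, such that
\[\phi(b_a)=p^{w(a)}b'_a,\qquad b'_a\equiv b_{\pi a}\pmod{pM}.\]
\end{lemma}

\begin{proof} On $M/p$ we have $\Ker\phi=\IM V$ and $\Ker V=\IM\phi$. By Kraft's classification (\cite{kraft}, see \cite[\S2]{moonen}), such a module over an algebraically closed field is a direct sum of modules attached to circular words. This means that there are a basis $(e_a)$ and $\pi,w$ such that $\phi e_a=e_{\pi a}$ if $w(a)=0$, and $Ve_{\pi a}=e_a$ if $w(a)=1$. Lift $e_a$ to $\tilde e_a\in M$. Take $b_a=\tilde e_a$ in the first case and $b_a=V\tilde e_{\pi a}$ in the second.
\end{proof}

\section{Cross-effects}\label{s3}

\subsection{Definitions} Let $[m]=\{1,\dots,m\}$. For $s\in[m]$, let $\epsilon_s$ be the endomorphism of $A^m$ which replaces the $s$-th coordinate by $0$. The $\epsilon_s^*$ are commuting idempotent ring endomorphisms of $R(A^m)$, so that
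\[R(A^m)=\bigoplus_{S\subseteq[m]}R(A^m)_S,\]
where $\epsilon_s^*$ acts on $R(A^m)_S$ by $0$ if $s\in S$ and by $1$ if $s\notin S$. Clearly
\begin{equation}\label{eq3}
R(A^m)_S\cdot R(A^m)_{S'}\subseteq R(A^m)_{S\cup S'}.
\end{equation}
We use the same notation for the other functors of $A^m$.

Let $\mu_m:A^m\to A$ be the sum. For $x\in R(A)$, we write $x_S$ for the $S$-component of $\mu_m^*x$, and call
\[\cre_m(x)=x_{[m]}\]
the \emph{$m$-th cross-effect} of $x$. It is invariant under permutations of the factors, and $x_S=\pr_S^*\cre_{|S|}(x)$, where $\pr_S$ is the projection to the factors in $S$.

For $1\le r<m$, let $\sigma_r:A^m\to A^{m-1}$ add the coordinates $r$ and $r+1$, and let $\bar\sigma_r:[m]\to[m-1]$ be the corresponding surjection. We have $\epsilon_s\sigma_r=\sigma_r\prod_{\bar\sigma_r(s')=s}\epsilon_{s'}$. Hence $\sigma_r^*$ sends $R(A^{m-1})_S$ into the sum of the $R(A^m)_{S'}$ with $\bar\sigma_r(S')=S$. Since $\mu_{m-1}\sigma_r=\mu_m$, this yields
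\begin{equation}\label{eq4}
\sigma_r^*x_S=\sum_{\bar\sigma_r(S')=S}x_{S'}.
\end{equation}
For $b\in R(A^{m-1})$, let $\partial_rb$ be the $[m]$-component of $\sigma_r^*b$. It only depends on the $[m-1]$-component of $b$, and $\partial_r\cre_{m-1}=\cre_m$.

\subsection{The cross-effects of torsion classes}

\begin{prop}\label{p2} Let $j\ge 1$ and $m=2j-1$.\\
a) For any $m'$, we have $T^j(A^{m'})_S=0$ if $|S|>m$.\\
b) The map $\cre_m:T^j(A)\to T^j(A^m)_{[m]}$ is injective.\\
c) If $t\in T^j(A^m)_{[m]}$ belongs to $\partial_rT^j(A^{m-1})$ for every $r<m$, then $t\in\cre_mT^j(A)$.\\
d) If $t\in T^j(A^m)_{[m]}$ is invariant under permutations of the factors, then $t\in\cre_mT^j(A)+{}_2T^j(A^m)$.
\end{prop}

\begin{proof} We use Corollary \ref{c3} a), one prime $l$ at a time. Let $M=H^1_l(A)$. By the Künneth formula, $H^m_l(A^{m'})_S$ is the sum of the $\bigotimes_{s\in S}\bigwedge^{d_s}M$ with all $d_s\ge 1$ and $\sum d_s=m$. This proves a). It also gives
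\begin{align*}
H^m_l(A^m)_{[m]}&=L:=M^{\otimes m},\\
H^m_l(A^{m-1})_{[m-1]}&=\textstyle\bigoplus_{r=1}^{m-1} M^{\otimes (r-1)}\otimes\bigwedge^2M\otimes M^{\otimes (m-r-1)}.
\end{align*}
The elements of $M$ are primitive. Therefore $\cre_m$ is induced by the antisymmetrisation map $c:\bigwedge^mM\to L$, while $\partial_r$ is induced by antisymmetrisation of $\bigwedge^2M$ on the $r$-th summand and is $0$ on the others. Permutations of the factors act on $L$ with the sign rule.

Choose a basis $(b_a)$ of $M$, as in Lemma \ref{l1} if $l=p$. For a tuple $\ua=(a_1,\dots,a_m)$, put $b_\ua=b_{a_1}\otimes\dots\otimes b_{a_m}$. Put $e(\ua)=0$ if $l\ne p$, and
\[e(\ua)=\max(0,j-w(\ua)),\qquad w(\ua)=\textstyle\sum_s w(a_s),\]
if $l=p$. Since the $b'_a$ also form a basis of $M$, the $l^{e(\ua)}b_\ua$ form a basis of $N^jL$. Similarly the $l^{e(\ua)}b_{a_1}\wedge\dots\wedge b_{a_m}$, for increasing $\ua$, form a basis of $N^j\bigwedge^mM$.

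Thus an element $t$ of $L[1/l]/N^jL$ or of $L[1/l]/L$ has coordinates $t_\ua$. Call $\ua$ \emph{degenerate} if two of its entries are equal. Call $t$ \emph{alternating} if it is antisymmetric and its degenerate coordinates vanish. For either quotient, $c$ maps the corresponding quotient of $\bigwedge^mM[1/l]$ isomorphically onto the alternating elements. As $c$ commutes with $\psi$ when $l=p$, we find:
\begin{equation}\label{eq5}
c\text{ identifies }\tau_j({\textstyle\bigwedge^m}M)\text{ with the alternating elements of }\tau_j(L).
\end{equation}
This proves b). An element in the image of $\partial_r$ is antisymmetric in the indices $a_r,a_{r+1}$, and its coordinates with $a_r=a_{r+1}$ vanish. If this holds for all $r$, it is alternating. This proves c).

In d), $t$ is antisymmetric. Write $t=t'+t''$ in $L[1/l]/N^jL$, where $t''$ collects the degenerate coordinates. Then $t'$ is alternating and $2t''=0$. By \eqref{eq5}, it remains to see that $t'\in\tau_j(L)$. This is clear if $l\ne p$, and also if $l$ is odd, since then $t''=0$.

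Suppose $l=p=2$. Then $t''$ is a sum of terms $\lambda2^{e(\ua)-1}b_\ua$ with $\lambda\in W$ and $\ua$ degenerate. Since $e(\ua)+w(\ua)-j\ge 0$, Lemma \ref{l1} gives
\[2^{-j}\phi(\lambda2^{e(\ua)-1}b_\ua)\equiv\phi(\lambda)\,2^{e(\ua)+w(\ua)-j-1}\,b_{\pi\ua}\pmod L.\]
The tuple $\pi\ua$ is again degenerate. So $\psi(t'')$ has only degenerate coordinates. On the other hand $\psi(t')$ is alternating, because $t'$ is in the image of $c$. As $\psi(t')+\psi(t'')=0$, both terms vanish.
\end{proof}

\section{Beauville's decomposition}\label{s4}

Say that $\xi\in CH^j(A)\otimes\Q$ has \emph{weight} $w$ if $n_A^*\xi=n^w\xi$ for all $n\in\Z$. Every class is uniquely a sum of classes of weights $w\ge 0$ \cite{beauville}. Beauville conjectured that only weights $\le 2j$ occur. This section allows us to do without his conjecture.

\subsection{Classes of small weight}

\begin{defn} We let $C^j(A)$ be the group of $x\in R^j(A)$ such that $x_\Q$ is a sum of classes of weights $\le 2j$. We let $D(A)$ be the maximal divisible subgroup of $R(A)$.
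\end{defn}

Then $C(A)=\bigoplus_jC^j(A)$ is a subring of $R(A)$ which contains $\Pic(A)$ and all torsion. It is stable under pull-back by homomorphisms. The group $D(A)$ is a graded ideal contained in $J(A)$, stable under all pull-backs.

\begin{lemma}\label{l2} a) The group $C^j(A^m)_S$ is $0$ if $|S|>2j$, and is torsion-free if $|S|=2j$.\\
b) For $z\in A(k)$, let $\iota_z:A^m\to A^{m+1}$ append $z$ as last coordinate. Then $\iota_z^*$ maps $C^j(A^{m+1})_S$ to $C^j(A^m)_{S\cap[m]}$. In particular, $C(A)$ is stable under translations.\\
c) We have $R(A)=C(A)+D(A)$, and $C(A)\cap D(A)$ is divisible.
\end{lemma}

\begin{proof} By \cite[Th. 3.1]{DM}, there are orthogonal projectors $\pi_w$ in $CH^{\dim A}(A\times A)\otimes\Q$ such that $n_A^*=\sum_{w\ge0}n^w\pi_w$ as correspondences, for all $n\in\Z$. Applying them to each factor, we decompose $CH^j(A^m)\otimes\Q$ into subspaces on which $(n_1,\dots,n_m)^*$ acts by $\prod n_s^{w_s}$. Such a subspace has weight $\sum w_s$, and lies in the $S$-component for $S=\{s\mid w_s>0\}$. So all weights in the $S$-component are $\ge|S|$. With Proposition \ref{p2} a), this gives a).

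The map $\iota_z^*$ commutes with multiplications on the first $m$ factors. It therefore preserves $w_1,\dots,w_m$ and commutes with $\epsilon_1^*,\dots,\epsilon_m^*$. This gives b), translation by $z$ being $\mu_2\iota_z$.

For c), let $U\subseteq CH^j(A)\otimes\Q$ be the sum of the subspaces of weights $>2j$, where $j>0$. It is killed by every $\cl_l$, so it is contained in $R^j(A)/T^j(A)$ by Corollary \ref{c3} b). The operator $2_A^*-2^{2j-1}$ kills $T^j(A)$, hence defines a map $U\to R^j(A)$. The composition of this map with $x\mapsto x_\Q$ is an automorphism of $U$. So its image $\tilde U$ is a $\Q$-vector space, and $R^j(A)=C^j(A)\oplus\tilde U$. Both claims follow.
\end{proof}

\subsection{Divisible ideals} We write $\gamma_X(x)=\sum_n\gamma_n(x)X^n$. Identity (3) says that $\gamma_X$ turns sums into products. If (1)--(3) hold on an ideal, it suffices to check (4) and (5) on a set of generators \cite[Tag 07GP]{stacks}.

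\begin{lemma}\label{l3} Let $R$ be a commutative ring, $C$ a subring and $D$ an ideal of $R$, with $R=C+D$. Let $I$ be an ideal of $C$ containing $C\cap D$. Suppose that $D$ and $C\cap D$ are divisible. Then any divided power structure on $I$ extends uniquely to the ideal $I+D$ of $R$. On $D$, it is given by
\begin{equation}\label{eq6}
\gamma_n(n!\,u)=(n!)^{n-1}u^n\qquad(u\in D,\ n\ge1).
\end{equation}
\end{lemma}

\begin{proof} Formula \eqref{eq6} holds for any divided power structure, whence uniqueness. For $n\ge 2$, the symmetric power $S^n_\Z D$ is a $\Q$-vector space, since $D$ is divisible. For $u\in D$, define $\gamma_n(u)$ as the image of $u^n/n!$ under the multiplication map $S^n_\Z D\to D$. This is a divided power structure on $D$, because (3)--(5) already hold in the symmetric powers and (2) is obvious. By \eqref{eq6}, it agrees with the given structure on the divisible group $I\cap D=C\cap D$.

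We may therefore put $\gamma_X(x+u)=\gamma_X(x)\gamma_X(u)$ for $x\in I$ and $u\in D$. Then (1) and (3) hold, and (4) and (5) hold on generators. It remains to prove (2) for $x\in I$ and $\lambda=c+u$, with $c\in C$ and $u\in D$. We have $\gamma_s(ux)=x^s\gamma_s(u)=u^s\gamma_s(x)$, so
\[\gamma_n(cx+ux)=\sum_{r+s=n}c^ru^s\gamma_r(x)\gamma_s(x)=(c+u)^n\gamma_n(x).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

\subsection{A larger ring with divided powers} For $m\ge 1$, let
\[\mathfrak d_m=\bigoplus_{|S|\le 2j-2}C^j(A^m)_S.\]
This is an ideal of $C(A^m)$, by \eqref{eq3} and Lemma \ref{l2} a). The quotient ring is
\begin{equation}\label{eq7}
Q_m(A)=C(A^m)/\mathfrak d_m=\Z\oplus\bigoplus_{j\ge1}\ \bigoplus_{2j-1\le|S|\le2j}C^j(A^m)_S.
\end{equation}

\begin{lemma}\label{l4} The ideal $Q_m^{>0}(A)$ has a unique divided power structure such that $\gamma_X(b)=1+bX$ whenever $b$ lies in one of its summands in \eqref{eq7}.
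\end{lemma}

\begin{proof} The product of two elements of the same summand $C^j(A^m)_S$ lies in $C^{2j}(A^m)_S$. It vanishes in $Q_m(A)$, as $|S|\le2j\le4j-2$. So $b\mapsto1+bX$ turns sums into products on each summand, and extends uniquely to a map $\gamma_X$ satisfying (1) and (3). Let $b$ lie in a summand, and let $\lambda=\sum\lambda_\nu$ be the decomposition \eqref{eq7} of an element of $Q_m(A)$. Each $\lambda_\nu b$ lies in a summand, and $b^2=0$. Hence $\gamma_X(\lambda b)=\prod(1+\lambda_\nu bX)=1+\lambda bX$, which gives (2). Finally, (4) and (5) are trivial for such $b$.
\end{proof}

The product ring
\[\sQ(A)=(CH^*(A)\otimes\Q)\times\prod_{m\ge1}Q_m(A)\]
thus has divided powers on its elements with zero component in degree $0$. Define a ring homomorphism
\[\rho:C(A)\to\sQ(A),\qquad\rho(x)=(x_\Q,(\mu_m^*x)_m).\]
By Proposition \ref{p2} b), \emph{$\rho$ is injective}. We shall show that the image of $J(A)\cap C(A)$ is stable under divided powers.

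\subsection{The key proposition} Fix $x\in C^i(A)$ with $i\ge1$, and $n\ge2$. Put $j=ni$. For any $m$, let $E_m(x)\in C^j(A^m)$ be the $n$-th elementary symmetric function of the family $(x_S)_{S\subseteq[m]}$, and let $P_m(x)$ be its $[m]$-component. By \eqref{eq3},
\[P_m(x)=\sum x_{S_1}\cdots x_{S_n},\]
the sum being over all sets of $n$ distinct subsets of $[m]$ with union $[m]$.

Recall that $x_S=0$ if $|S|>2i$. In the expansion of $(\sum_Sx_S)^n$, a nonzero monomial with a repeated factor therefore involves at most $2i(n-1)$ coordinates. Hence
\begin{equation}\label{eq8}
\cre_m(x^n)=n!\,P_m(x)\qquad\text{if }m>2j-2i.
\end{equation}

\begin{prop}\label{p3} Let $m=2j-1$.\\
a) There exists $y\in C^j(A)$ such that $y_\Q=x_\Q^n/n!$ and $2(\cre_m(y)-P_m(x))=0$.\\
b) If $x\in J(A)$, there is a unique $y\in C^j(A)$ such that
\begin{equation}\label{eq9}
y_\Q=x_\Q^n/n!,\qquad\cre_m(y)=P_m(x).
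\end{equation}
It satisfies $\rho(y)=\gamma_n(\rho(x))$.
\end{prop}

\begin{proof} By Corollary \ref{c3} c), we may choose $y\in R^j(A)$ with $y_\Q=x_\Q^n/n!$. Then $y\in C^j(A)$. By \eqref{eq8}, the class
\[t=\cre_m(y)-P_m(x)\]
is torsion. It is invariant under permutations of the factors. By Proposition \ref{p2} d), we can achieve $2t=0$ by adding a torsion class to $y$. This proves a).

In b), uniqueness follows from Proposition \ref{p2} b). If $i=1$, write $x=2x'$ and let $y'$ be given by a) for $x'$. Since $P_m(x)=2^nP_m(x')$, the class $y=2^ny'$ satisfies \eqref{eq9}.

Suppose $i\ge2$. We claim that
\begin{equation}\label{eq10}
\partial_rP_{m-1}(x)=P_m(x)\qquad(1\le r<m).
\end{equation}
By \eqref{eq4}, $\sigma_r^*E_{m-1}(x)$ is the sum of those monomials $x_{S_1}\cdots x_{S_n}$ of $E_m(x)$ for which the $\bar\sigma_r(S_\nu)$ are pairwise distinct. In any other nonzero monomial, two of the sets $S_\nu$ have the same image under $\bar\sigma_r$. Their union then has at most $2i+1$ elements. So such a monomial involves at most
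\[2i(n-2)+2i+1=2j-2i+1<m\]
coordinates, and does not contribute to the $[m]$-component. This proves \eqref{eq10}.

Since $m-1>2j-2i$, the class $t'=\cre_{m-1}(y)-P_{m-1}(x)$ is torsion by \eqref{eq8}. By \eqref{eq10}, $t=\partial_rt'$ for every $r$. Proposition \ref{p2} c) now shows that we can achieve $t=0$ by adding a torsion class to $y$.

It remains to compare $\rho(y)$ with $\gamma_n(\rho(x))$. They agree in $CH^*(A)\otimes\Q$. In $Q_{m'}(A)$, the second one is the class of $E_{m'}(x)$. So their $S$-components are the pull-backs by $\pr_S$ of $\cre_{|S|}(y)$ and $P_{|S|}(x)$, where $|S|=2j-1$ or $2j$. In the first case they agree by \eqref{eq9}. In the second case their difference is torsion by \eqref{eq8}, hence zero by Lemma \ref{l2} a).
\end{proof}

\subsection{End of the proof}\label{s5.3}

\subsubsection*{Existence} By Proposition \ref{p3} b) and identity (3), the image of $J(A)\cap C(A)$ under $\rho$ is stable under the $\gamma_n$, $n>0$. As $\rho$ is an injective ring homomorphism, this gives a divided power structure on the ideal $J(A)\cap C(A)$ of $C(A)$. By Lemmas \ref{l2} c) and \ref{l3}, it extends uniquely to $J(A)$.

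\subsubsection*{Functoriality} A morphism between abelian varieties is a homomorphism followed by a translation, so we treat these two cases. On the divisible ideals, functoriality follows from \eqref{eq6}. It remains to consider $J\cap C$.

A homomorphism $A\to B$ induces ring homomorphisms $Q_m(B)\to Q_m(A)$. For $z\in A(k)$, Lemma \ref{l2} b) shows that $\iota_z^*$ induces ring homomorphisms $Q_{m+1}(A)\to Q_m(A)$, and $\mu_{m+1}\iota_z$ is $\mu_m$ followed by translation by $z$. All these maps send each summand of \eqref{eq7} into a summand, so they commute with divided powers. In both cases, pull-back therefore extends through $\rho$ to a map between the rings $\sQ$ which commutes with divided powers. We conclude by the injectivity of $\rho$.

\subsubsection*{Uniqueness} Let $\gamma'$ be a family as in Theorem \ref{t2} a). It agrees with $\gamma$ on $D(A)$ by \eqref{eq6}. Let $x\in J(A)\cap C^i(A)$, $n\ge2$ and $m=2ni-1$. The $x_S$ belong to $J(A^m)$, and
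\[\mu_m^*\gamma'_n(x)=\sum_{\sum n_S=n}\ \prod_S\gamma'_{n_S}(x_S).\]
The factor $\gamma'_{n_S}(x_S)$ is fixed by $\epsilon_s^*$ for $s\notin S$. A nonzero term in which some $n_S\ge2$ involves at most $2i(n-1)<m$ coordinates, so its $[m]$-component vanishes. Thus $\gamma'_n(x)$ satisfies \eqref{eq9}, and equals $\gamma_n(x)$.\qed

\begin{rk}\label{r1} If $t\in T^i(A)$, then $\gamma_n(t)=0$ for $n\ge2$. Indeed $t_S=0$ for $|S|>2i-1$ by Proposition \ref{p2} a), so $P_{2ni-1}(t)=0$ and $y=0$ satisfies \eqref{eq9}.
\end{rk}

\section{Divisors: proofs of Theorems \ref{t1} and \ref{t3}}\label{s6}

\subsection{Quadratic refinements}

\begin{defn} A \emph{refinement} is a map $q:\Pic(A)\to R^2(A)$ such that
\[2q(x)=x^2,\qquad q(x+x')=q(x)+xx'+q(x').\]
\end{defn}

These identities imply $q(nx)=n^2q(x)$ for $n\in\Z$.

\begin{lemma}\label{l5} a) Refinements exist, and they form a torsor under the group $\Hom(\NS(A),{}_2R^2(A))$.\\
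b) For a refinement $q$ and $x,x'\in\Pic(A)$, the canonical divided powers satisfy $\gamma_2(2x)=q(2x)$ and $\gamma_2(x'x)=x'^2q(x)$.
\end{lemma}

\begin{proof} a) Let $x\in\Pic(A)$, and let $y$ be given by Proposition \ref{p3} a) for $n=2$. The class $2y-x^2$ is torsion, and its third cross-effect vanishes by \eqref{eq8}. So $2y=x^2$ by Proposition \ref{p2} b).

Now lift a basis of the free group $\NS(A)$ to classes $x_a\in\Pic(A)$, and choose $y_a$ with $2y_a=x_a^2$. For $z\in\Pic^0(A)$ and $n_a\in\Z$, put
\[q\Big(z+\sum_an_ax_a\Big)=\gamma_2(z)+z\sum_an_ax_a+\sum_an_a^2y_a+\sum_{a<b}n_an_bx_ax_b.\]
This is a refinement. The other ones are obtained by adding a homomorphism $\Pic(A)\to{}_2R^2(A)$, which necessarily kills the divisible group $\Pic^0(A)$.

b) The proof of Proposition \ref{p3} b) gives $\gamma_2(2x)=4y=2x^2=q(2x)$. For the second identity, note that $q(x)\in C^2(A)$ and compute in $\sQ(A)$:
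\begin{multline*}
\rho(\gamma_2(x'x))=\rho(x')^2\gamma_2(\rho x)=2\gamma_2(\rho x')\gamma_2(\rho x)=\gamma_2(\rho x')\rho(x)^2\\
=2\gamma_2(\rho x')\rho(q(x))=\rho(x'^2q(x)).\qedhere
\end{multline*}
\end{proof}

Theorem \ref{t3} a), and with it Theorem \ref{t1}, follows from Lemma \ref{l5} a) and the next proposition.

\begin{prop}\label{p4} The rule $\gamma\mapsto\gamma_2|_{\Pic(A)}$ is a bijection from the divided power structures on $R^{>0}(A)$ which extend the canonical one to the refinements.
\end{prop}

\begin{proof} Write $R=R(A)$, $I=R^{>0}(A)$ and $J=J(A)$. The ring $R$ is the fibre product of $R[1/2]$ and $R_{(2)}=R\otimes\Z_{(2)}$ over $R\otimes\Q$, and similarly for $I$. Divided powers extend uniquely to localisations, and are unique on a $\Q$-algebra. So it is equivalent to give them on $I$, or on both $I[1/2]$ and $I_{(2)}$. On $I[1/2]=J[1/2]$ they are prescribed.

By \cite[Tag 07GS]{stacks}, a divided power structure on $I_{(2)}$ amounts to a map $\delta=\gamma_2:I_{(2)}\to I_{(2)}$ such that
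\[2\delta(v)=v^2,\quad\delta(v+v')=\delta(v)+vv'+\delta(v'),\quad\delta(\lambda v)=\lambda^2\delta(v).\]
The other operations are recovered by induction from
\begin{equation}\label{eq11}
\gamma_{2n}(v)=\frac{\gamma_n(\delta(v))}{1\cdot3\cdots(2n-1)},\qquad\gamma_{2n+1}(v)=\frac{v\,\gamma_{2n}(v)}{2n+1}.
\end{equation}
Given a refinement $q$, extend it to $R^1_{(2)}$ by $q(x/n)=q(x)/n^2$ for $n$ odd. The only possible choice of $\delta$ is
\[\delta(x+u)=q(x)+xu+\gamma_2(u)\qquad(x\in R^1_{(2)},\ u\in R^{\ge2}_{(2)}).\]
The first two identities are clear. They imply that $\delta(\lambda v)-\lambda^2\delta(v)$ is additive in $\lambda$ and in $v$, so we may check the third one on homogeneous elements. It holds if $\deg v\ge2$, and also if $\deg\lambda=0$. Let $\deg v=1$. If $\deg\lambda=1$, it is Lemma \ref{l5} b). If $\deg\lambda\ge2$, then
\[\gamma_2(\lambda v)=v^2\gamma_2(\lambda)=2q(v)\gamma_2(\lambda)=\lambda^2q(v).\]
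Finally, $\delta$ agrees with the canonical $\gamma_2$ on $J_{(2)}$ by Lemma \ref{l5} b). By \eqref{eq11}, the resulting structure is graded and extends the canonical one.
\end{proof}

\subsection{Proof of Theorem \ref{t3} b)} By Remark \ref{r1}, every extension passes to the quotient by ${}_2R(A)$. Let $f:A\to B$ be a morphism, and choose extensions on $A$ and on $B$. It is enough to show that $f^*\gamma_n(x)-\gamma_n(f^*x)$ is killed by $2$ for $x\in\Pic(B)$; the case $f=1_A$ then gives independence of the choice.

This difference vanishes after inverting $2$, by Theorem \ref{t2}. The classes $u=\gamma_2(f^*x)$ and $f^*\gamma_2(x)$ have the same double, so $f^*\gamma_2(x)=u+t$ with $2t=0$. By Theorem \ref{t2} and Remark \ref{r1},
\[f^*\gamma_n(\gamma_2(x))=\gamma_n(u+t)=\gamma_n(u)+t\gamma_{n-1}(u).\]
We conclude by localising at $2$ and using \eqref{eq11}.\qed

\subsection{Proof of Theorem \ref{t3} c)} Let $E$ be an elliptic curve over $k$ with complex multiplication by $\alpha=(1+\sqrt{-7})/2$. In positive characteristic, we obtain one by reduction from characteristic $0$. Both $\alpha$ and $1-\alpha$ have degree $2$.

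For a homomorphism $u:E^2\to E$, put $D_u=u^*[0]\in\Pic(E^2)$. Suppose given divided powers on $E$ and $E^2$ which commute with all $u^*$. Since $R^2(E)=0$, we have $\gamma_2(D_u)=0$ for every $u$. Let $a,b:E^2\to E$ be the projections. The theorem of the cube \cite[\S6, Cor. 2]{mumford}, applied to $a$, $\alpha a$ and $b$, gives
\begin{equation}\label{eq12}
D_{(1+\alpha)a+b}+D_a+D_{\alpha a}+D_b=D_{(1+\alpha)a}+D_{a+b}+D_{\alpha a+b}.
\end{equation}
Apply $\gamma_2$. We find that the sum of the pairwise products of the terms on the left equals the corresponding sum on the right. This identity holds in $CH^2(E^2)$, which injects into $R^2(E^2)$ \cite[Prop. 2.9]{cycle}.

Let $s:CH^2(E^2)\to E(k)$ send a $0$-cycle to the sum of the second coordinates of its points. For an isogeny $\beta$ of $E$, let $\Sigma(\beta)\in\Ker\beta$ be the sum of the points of the divisor $\beta^*[0]$, with multiplicities. Since $D_{\lambda a+b}$ is the graph of $-\lambda$, we have
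\[s(D_{\lambda a+b}D_{\beta a})=-\lambda\Sigma(\beta),\qquad s(D_{\lambda a+b}D_{\lambda'a+b})=-\lambda\Sigma(\lambda-\lambda')\quad(\lambda\ne\lambda').\]
Moreover $D_aD_{\alpha a}=0$, and $s$ kills the products involving $D_b$. So the left side of \eqref{eq12} yields
\[-(1+\alpha)(\Sigma(1)+\Sigma(\alpha))=-\Sigma(\alpha),\]
and the right side yields
\[-(1+\alpha)\Sigma(1+\alpha)-\Sigma(1-\alpha)=-\Sigma(1-\alpha).\]
Thus $\Sigma(\alpha)=\Sigma(1-\alpha)$. This point is killed by $\alpha$ and by $1-\alpha$, so it is $0$. But one of these two isogenies is separable, since their sum is $1$. Its kernel consists of two points, whose sum is not $0$. This is a contradiction.\qed

\section{Proof of Corollary \ref{c2}}\label{s7}

\subsection{Separably closed fields} A purely inseparable extension of $k$ does not change $R(A)[1/p]$, by a transfer argument. So Theorem \ref{t1} over $\bar k$ gives divided powers on $R^{>0}(A)[1/p]$.

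Modulo $2$-torsion they commute with homomorphisms by Theorem \ref{t3} b), as do those of \cite[Th. 1.2]{kahn}. The uniqueness argument of \S\ref{s5.3} applies to this quotient, in all codimensions $i\ge1$: both families satisfy \eqref{eq9} modulo $2$-torsion, and $\cre_{2j-1}$ remains injective on $T^j(A)[1/p]$ modulo $2$-torsion. Hence they coincide.\qed

\begin{rk}\label{r2} Let $k$ be a separable closure of $\F_2(t)$, and let $Y$ be the smooth projective curve of genus $2$ with equation $y^2+xy=x^5+t(x^6+1)$. Its hyperelliptic map is ramified only above $x=0$ and $x=\infty$, at two points with residue field $k(\sqrt t)$. Its Jacobian $A$ therefore has $2$-rank $1$, and the two ramification points give all the theta characteristics of $Y_{\bar k}$. Each of them has a one-dimensional space of sections, so neither is defined over $k$. Thus $K_Y\notin2\Pic(Y)$. By Esnault's criterion, in the form \cite[Prop. 4.1]{kahn}, the square of the theta divisor is not divisible by $2$ in $CH^2_\et(A)$.
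\end{rk}

\subsection{Finite fields} Let $k$ be finite, with absolute Galois group $G$, and let $\bar A=A_{\bar k}$. The canonical divided powers on $J(\bar A)$ are characterised by \eqref{eq6} and \eqref{eq9}, so they commute with $G$. It is therefore enough to prove that $R^j(A)\to R^j(\bar A)^G$ is bijective for all $j>0$.

We first check that
\begin{equation}\label{eq13}
H^1(G,H^d_\et(\bar A,\Q_l/\Z_l(j)))=0\qquad(d\ne2j).
\end{equation}
For $l\ne p$, Frobenius minus $1$ is bijective on $H^d_\et(\bar A,\Q_l(j))$ by Weil's theorem, and the coefficient module in \eqref{eq13} is a quotient of this space. For $l=p$, let $L_0$ be the $d$-th crystalline cohomology group of $A$ over $W(k)$. By Proposition \ref{p1}, the surjectivity of $\psi$ over $\bar k$ and the additive Hilbert theorem 90, the group \eqref{eq13} is the cokernel of
\[\psi:L_0[1/p]/N^jL_0\to L_0[1/p]/L_0.\]
By Weil's theorem again, $p^{-j}\phi-1$ is injective on the finite-dimensional $\Q_p$-vector space $L_0[1/p]$. So it is surjective, which proves \eqref{eq13}.

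By the Hochschild-Serre spectral sequence, the map
\[H^d_\et(A,\Q/\Z(j))\to H^d_\et(\bar A,\Q/\Z(j))^G\]
is then bijective for $d=2j-1$ and $d=2j$. We also have $CH^j(A)\otimes\Q=(CH^j(\bar A)\otimes\Q)^G$. The sequence \eqref{eq1} for $A$ is exact, except perhaps for the injectivity of its first map. A diagram chase between this sequence and the one for $\bar A$ gives the result.\qed

\appendix
\section{An open question}

By Proposition \ref{p3} and the uniqueness argument of \S\ref{s5.3}, a divisor class $x$ can only have a functorial divided square if $P_3(x)$, taken with $n=2$, is the third cross-effect of a lift of $x_\Q^2/2$. This holds on $2\Pic(A)$. We have not determined all the classes for which it holds.

\begin{qn} Suppose $p\ne2$. Does this condition imply $x\in2\Pic(A)$? If so, $J$ is the largest functorial ideal in $CH^{>0}_\et$ which carries functorial divided powers.
\end{qn}

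\end{document}
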